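\documentclass{article}
\usepackage{latexsym,a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE Additive selection can lengthen genealogies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60J70 (Primary) 60K35, 92D15 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Look-down process, fixation curve, most recent common ancestor, additive selection, ancestral selection graph}}

\begin{abstract}
\noindent
Take a large haploid population in equilibrium under resampling, mutation and selection, and let the fitness of an individual be determined by its own type alone. Such additive selection has been expected to bring the common ancestors of a sample closer to the present than they are in Kingman's coalescent. We show that this is false in general. For all $n$ and $M$ there is a Wright--Fisher diffusion with finitely many types, positive mutation rates and a fixed fitness function in whose equilibrium, with probability as close to one as we please, no two of $n$ sampled individuals have a common ancestor within the last $M$ units of time. The construction can be described in terms of the fixation curves of the look-down graph. By letting the exit of one curve decide on the exit of a second one we penalise a family for being large, and in this way we approximate arbitrary frequency-dependent selection by additive selection. In the opposite direction, we compute the effect of weak selection for every irreducible mutation scheme on finitely many types. To second order, it always shortens the coalescence time of a pair.
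\end{abstract}

\section{Introduction}
In a large neutral population, with time measured on the diffusion scale, the genealogy of a sample is Kingman's coalescent \cite{Kin82}. The time $T_{12}$ back to the common ancestor of two individuals is standard exponential, and the most recent common ancestor (MRCA) of the whole population lived on average two time units ago. Under selection the law of these times is rarely explicit, although the ancestral selection graph \cite{KN97,NK97} and the look-down process with selection \cite{DK99b} provide constructions.

Some forms of selection lengthen genealogies. If rare types have an advantage because they are rare, as with overdominance in diploids, then several families are kept alive for a long time \cite{KDH88,Tak90}. Here we are concerned with \emph{additive} (or haploid) selection, in which each type has a fixed fitness and rarity carries no reward. Fit families then tend to take over faster than they would by chance. Selective sweeps \cite{MSH74} and background selection \cite{CMC93} both reduce variation at linked sites, and the natural guess is that
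\begin{equation}\label{belief}
\text{in equilibrium, additive selection makes genealogical distances shorter.}
\end{equation}
Depperschmidt, Greven and Pfaffelhuber \cite{DGP12}, who constructed the tree-valued Fleming--Viot process with general mutation and selection, record \eqref{belief} as a widely held belief and leave its proof open. For two types they verify it for the Laplace transform of $T_{12}$, to second order in the strength of selection. Huss and Pfaffelhuber \cite{HP20} obtain the corresponding result for the tree length of a sample, and Grieshammer \cite{Gri18} compares $T_{12}$ with its neutral counterpart in the stochastic order. Both papers again treat two types. To our knowledge, neither a proof nor a counterexample has been given for general type spaces.

We show that \eqref{belief} fails, and by an arbitrarily large margin: all distances in a sample can be made as long as we wish (Theorem \ref{T2}). The reason is that mutation, additive selection and resampling together can imitate every kind of frequency-dependent selection (Theorem \ref{T1}).

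\medskip

Our construction can be phrased in the language of the description of MRCA changes by Pfaffelhuber and Wakolbinger \cite{PW06}. In the look-down graph of \cite{DK99a} the individuals occupy levels which are ordered by the persistence of their offspring. A family is lost when its lowest member has been pushed to infinity, and this event is the exit of a \emph{fixation curve}. The curve moves autonomously, and it is independent of the assignment of types to levels. Thus a subpopulation of frequency $p$, whose lowest member sits at a level of order $1/p$, outlives a neutral period of length $s$ if $p\gg s$ and is lost if $p\ll s$. In \cite{PW06} the curves serve to observe a neutral population. Here they can be viewed as switches, with selection choosing the levels from which they start.

Two switches are put in series. First a family produces a few mutants, which we call \emph{flares}. The larger the family, the more likely it is that a flare survives a short neutral period. Next the family puts part of its mass into a \emph{reserve}, which selection makes rare, while the flares are given a huge advantage. If a flare has survived, its offspring now fills the low levels. The reserve then starts so high that its fixation curve exits during a second, much shorter neutral period, which the rest of the population survives unharmed. If no flare has survived, the reserve is safe as well. Finally the fitness changes are reversed. The family has now lost its reserve with a probability that increases with its size. Repeating this holds the frequencies of several families near a point of balance, so that the MRCA cannot move past the time when they were founded. The changes of fitness over time are then removed by writing a clock into the type.

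This mechanism needs strong selection. In Theorem \ref{T3} we give, for every irreducible mutation scheme, the law of $T_{12}$ up to second order in the strength of selection. The correction is an integral of variances and has the sign predicted by \eqref{belief}. So the belief is right infinitesimally in every finite model, but wrong globally.

Section \ref{S2} collects the graphical constructions. The results are stated in Sections \ref{S3} and \ref{S4}, their meaning for population genetics is discussed in Section \ref{S5}, and Sections \ref{S6}--\ref{S8} contain the proofs of Theorems \ref{T1}--\ref{T3}.

\section{Extinction and ancestry: two graphical constructions}\label{S2}
Let $I$ be a finite set of types and $\Delta(I)$ the simplex of probability vectors on $I$. Given a rate matrix $Q$ on $I$ and a fitness function $\chi:I\to\mathbb R$, the type frequencies follow the Wright--Fisher diffusion $X=(X_t)$ with generator
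\begin{equation}\label{gen}
\Omega=\frac12\sum_{a,b}x_a(\delta_{ab}-x_b)\partial_a\partial_b+\sum_a\Big((xQ)_a+x_a\big(\chi(a)-\langle\chi,x\rangle\big)\Big)\partial_a .
\end{equation}
This is a Feller process, and for irreducible $Q$ it has a unique stationary law \cite{EK86,EK98}. Adding a constant to $\chi$ changes nothing. A period of time with $Q=0$ and $\chi=0$ is called \emph{neutral}.

\subsubsection*{The look-down graph and its fixation curves}
For a neutral period starting at time $0$ in the state $x$ we use the construction of \cite{DK99a}. The individuals at levels $1,2,\ldots$ receive independent types $\xi_1,\xi_2,\ldots$ with law $x$. Independently, for each pair $i<j$ and at rate one, the individual at level $i$ puts a child at level $j$, and all individuals at levels $\ge j$ move up by one. At time $s$ the types are conditionally independent with law $X_s$, given their limiting empirical distribution $X_s$.

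We recall some facts from \cite[Sections 2 and 3]{PW06}; see also \cite{Hen15}. For $l\ge1$ let $F^l_s+1$ be the level at time $s$ of the individual which started at level $l+1$. This is also the lowest level occupied by its family. The \emph{fixation curve} $F^l$ starts in $l$ and jumps from $r$ to $r+1$ at rate $\binom{r+1}2$. Its exit time $\zeta_l$ is therefore a sum of independent exponential variables with rates $\binom r2$, $r>l$, and
\begin{equation}\label{zeta}
\mathbf E[\zeta_l]=\frac2l,\qquad \mathbf{Var}[\zeta_l]\le\frac4{l^3}.
\end{equation}
The family founded at level $l+1$ dies out at time $\zeta_l$, and $\zeta_1\ge\zeta_2\ge\cdots$. Hence the ancestors at time $0$ of the population at time $s$ are the individuals at levels $1,\ldots,N_s$, where $N_s:=\min\{l:\zeta_l\le s\}$. Given $N_s=l$, the sizes $P_1,\ldots,P_l$ of their families, taken in random order, are uniformly distributed on the simplex \cite{Kin82}. Since the types are i.i.d.\ and independent of the graph,
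\begin{equation}\label{rep}
X_s\overset{d}{=}\sum_{j=1}^{N_s}P_j\,\delta_{\xi_j},
\end{equation}
with $(\xi_j)$ independent of $(N_s,(P_j))$. This gives the switch described in the introduction.

\begin{proposition}\label{switch}
Consider a neutral period of length $s$ starting in $x$. For $A\subseteq I$ put $p:=x(A)$ and $Y:=X_s(A)$.
\begin{enumerate}
\item $\mathbf E[(Y-p)^2]\le sp$.
\item If $s\to0$ and $2p/s\to\kappa\in[0,\infty)$, then
$$\mathbf P[Y=0]\to e^{-\kappa},\qquad \mathbf P\big[Y>0,\ Y\notin[s^{5/4},s^{3/4}]\big]\to0 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
Levels $1$ and $2$ at time $s$ belong to the same family with probability $1-e^{-s}$. Thus $\mathbf E[\sum_jP_j^2]=1-e^{-s}$, and by \eqref{rep} the variable $Y$ has mean $p$ and variance $p(1-p)(1-e^{-s})$. This proves 1.

Since $\{N_s>l\}=\{\zeta_l>s\}$, Chebyshev's inequality and \eqref{zeta} show that $sN_s\to2$ in probability. Let $G$ be the lowest level with $\xi_G\in A$. Then $Y=0$ if and only if the fixation curve starting just below level $G$ has exited, that is, if $G>N_s$. Consequently $\mathbf P[Y=0]=\mathbf E[(1-p)^{N_s}]\to e^{-\kappa}$. On $\{G\le N_s\}$ we have $Y\ge P_G$ in the representation \eqref{rep}, and given $G$ and $N_s=l\ge G$ the event $\{P_G<y\}$ has probability at most $ly$. Hence
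$$\mathbf P[0<Y<s^{5/4}]\le\mathbf P[N_s>3/s]+3s^{1/4}\to0 .$$
Finally, $\mathbf P[Y>s^{3/4}]\le ps^{-3/4}\to0$ by Markov's inequality.
\end{proof}

\subsubsection*{The genealogy of a sample under selection}
Assume $0\le\chi\le\alpha$. The \emph{ancestral selection graph} of $n$ individuals sampled at time $t$ starts with $n$ lines and grows into the past. Each pair of lines merges at rate one. Each line splits at rate $\alpha$ into a continuing and an incoming line, and the split carries an independent mark which is uniform on $[0,\alpha]$. The number of lines is a recurrent birth-and-death chain on $\mathbb N$. In particular, the graph is finite on bounded time intervals and is eventually reduced to a single line.

Give the lines at time $0$ independent types with law $x$, and let the types mutate along the lines according to $Q$. At a split, the parent is the incoming line if its fitness exceeds the mark, and the continuing line otherwise. We use the following fact from \cite{KN97,NK97,DK99b}: \emph{the resulting types at time $t$ are distributed like $n$ independent draws from $X_t$, where $X_0=x$.} By the Markov property, the same holds if $Q$ and $\chi$ are piecewise constant in time.

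Following the parents backwards gives the genealogy of the sample. In equilibrium, $x$ is drawn from the stationary law, independently of the graph, and the genealogies obtained for different $t$ are consistent. We write $T_{ij}$ for the time back to the common ancestor of the sampled individuals $i$ and $j$. The genealogical distance of \cite{DGP12} is $2T_{ij}$.

\section{From additive to frequency-dependent selection}\label{S3}
For the moment we allow the coefficients in \eqref{gen} to change with time. Let $[k]:=\{1,\ldots,k\}$ and
$$E_k:=[k]\times\{0,1,2\}.$$
An individual of type $(j,r)$ belongs to \emph{family} $j$. It is called \emph{plain} if $r=0$, a \emph{flare} if $r=1$ and a \emph{reserve} if $r=2$. For $x\in\Delta(E_k)$ let $m(x)\in\Delta([k])$ be the vector of family frequencies. We identify $\Delta([k])$ with the set of states in which all individuals are plain.

\begin{definition}A \emph{programme} is a finite sequence of pieces, each consisting of a positive duration, a rate matrix and a fitness function on $E_k$. It is executed by running the corresponding diffusions \eqref{gen} one after the other. It \emph{preserves families} if all mutation rates between different families vanish.
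\end{definition}

A programme is deterministic. It cannot react to the state of the population.

For a Lipschitz function $f=(f_1,\ldots,f_k):\Delta([k])\to\mathbb R^k$, let $\Psi_f$ be the time-one map of the equation of frequency-dependent selection,
\begin{equation}\label{repl}
\dot m_j=v_f(m)_j:=m_j\Big(f_j(m)-\sum_l m_lf_l(m)\Big),\qquad j\in[k].
\end{equation}

\begin{theorem}\label{T1}
For every Lipschitz function $f$ and every $\varepsilon>0$ there is a programme which preserves families, has duration $h\le\varepsilon$, and satisfies
$$\mathbf P_x\big[\,|X_h-\Psi_f(m(x))|>\varepsilon\,\big]<\varepsilon\qquad\text{for all }x\in\Delta(E_k).$$
\end{theorem}

We prove Theorem \ref{T1} in Section \ref{S6}.

\begin{remark}
\begin{enumerate}
\item Linear functions $f$ cover diploid viability selection and all matrix games. The choice $f_j(m)=-\sigma m_j$ with $\sigma>0$ is symmetric overdominance.
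\item Resampling is essential, although the programme is so short that a neutral population would hardly move. Without the second order term in \eqref{gen}, the dynamics is the normalisation of the linear flow $x\mapsto xe^{t(Q+\operatorname{diag}\chi)}$, see \cite{TM74}. Started from plain individuals, a programme which preserves families would then just multiply each ratio $m_i/m_j$ by a constant.
\end{enumerate}
\end{remark}

\section{The genealogy in equilibrium}\label{S4}
We return to coefficients which do not depend on time. The next theorem is our main result.

\begin{theorem}\label{T2}
Let $n\ge2$, $M>0$ and $\varepsilon>0$. There are a finite set $I$, a rate matrix $Q$ on $I$ with strictly positive off-diagonal entries, and a fitness function $\chi:I\to\mathbb R$ such that the equilibrium genealogy of a sample of size $n$ satisfies
$$\mathbf P\big[T_{ij}\ge M\text{ for all }1\le i<j\le n\big]\ge1-\varepsilon .$$
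\end{theorem}

\begin{remark}
\begin{enumerate}
\item Already $n=2$ refutes \eqref{belief} in each of its usual readings. Indeed, $\mathbf P[T_{12}\ge M]\ge1-\varepsilon$, $\mathbf E[T_{12}]\ge(1-\varepsilon)M$ and $\mathbf E[e^{-\lambda T_{12}}]\le\varepsilon+e^{-\lambda M}$, whereas the neutral values are $e^{-M}$, $1$ and $1/(1+\lambda)$.
\item On the event in the theorem, the tree of the sample has length at least $nM$, and the MRCA of the population lived at least $M$ time units ago.
\item All $T_{ij}$ are bounded by the time at which the ancestral selection graph is first reduced to one line. The law of this time depends only on $n$ and $\alpha=\max\chi-\min\chi$. So $\alpha$ has to tend to infinity with $M$.
\end{enumerate}
\end{remark}

Now we fix the mutation scheme and let selection be weak. Let $Q$ be irreducible, let $X$ have the stationary law of \eqref{gen} without selection, and put
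$$V(g):=\mathbf E\big[\langle g^2,X\rangle-\langle g,X\rangle^2\big],\qquad g:I\to\mathbb R .$$
This is the mean variance of the trait $g$ within such a population.

\begin{theorem}\label{T3}
Let $Q$ be irreducible and $\chi$ non-constant, and let $\mathbf P_\alpha$ refer to the equilibrium with fitness function $\alpha\chi$. Put
$$g_s:=\int_0^se^{-2r}e^{rQ}\chi\,dr,\qquad c(s):=V(g_s)+\frac45\int_0^s(1-e^{-5r})\,V\big(e^{rQ}g_{s-r}\big)\,dr .$$
\begin{enumerate}
\item For every $t>0$, as $\alpha\to0$,
$$\mathbf P_\alpha[T_{12}>t]=e^{-t}\Big(1-\alpha^2\int_0^tc(s)\,ds+o(\alpha^2)\Big).$$
\item For every $t>0$ we have $\mathbf P_\alpha[T_{12}>t]<e^{-t}$ for all sufficiently small $\alpha>0$.
\end{enumerate}
\end{theorem}

Reversibility of $Q$ is not assumed. For two types, Theorem \ref{T3} is the counterpart for distribution functions of the expansion of the Laplace transform in \cite{DGP12}.

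\section{Relations to population genetics}\label{S5}

\subsubsection*{Variation at linked sites}
Suppose that neutral mutations fall at rate $\theta/2$ on a locus which is completely linked to the selected type. Under the infinite sites model, two individuals differ on average at $\theta\,\mathbf E[T_{12}]$ sites. An excess over the neutral value $\theta$ is commonly read as a sign of balancing selection or of population structure. By Theorem \ref{T2}, an excess of any size is possible in a well-mixed haploid population of constant size on a fixed fitness landscape. To exclude this explanation one needs assumptions on the landscape or on the mutation scheme.

\subsubsection*{The mechanism}
In our models the families influence each other only through the fixed total size of the population. A bloom of flares is a bottleneck for everybody else, and it is timed to hit the family that caused it when this family is vulnerable. This resembles coexistence through self-generated fluctuations in ecology \cite{AM80}, with the difference that here the non-linear response comes from random loss alone. Using the absence of a species as a logical test, and a chain of reactions as a clock, is familiar from computation with stochastic reaction networks \cite{SCWB08}.

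The models are designed for the purpose. They have many types and a strongly directed mutation scheme, and we do not suggest that they describe a natural population. Our results do not decide \eqref{belief} within restricted classes, such as parent-independent or reversible mutation.

\section{Proof of Theorem \ref{T1}}\label{S6}
We first show that certain instantaneous operations may be used freely. From these and two neutral periods we then build the device that penalises large families.

\subsubsection*{Fast kernels}
All kernels in this section are Feller kernels on the compact space $\Delta(E_k)$, and continuous maps are regarded as deterministic kernels. We write $K_r\to K$ if $K_rF\to KF$ uniformly for every continuous $F$. This convergence is metrisable. It is equivalent to the weak convergence of $K_r(x_r,\cdot)$ to $K(x,\cdot)$ whenever $x_r\to x$. It is preserved under products, because
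\begin{equation}\label{prod}
\|K_rK_r'F-KK'F\|_\infty\le\|K_r'F-K'F\|_\infty+\|(K_r-K)K'F\|_\infty .
\end{equation}
Call a kernel \emph{fast} if it is a limit of the transition kernels of programmes which preserve families and whose durations tend to zero. Theorem \ref{T1} says that the map $x\mapsto\Psi_f(m(x))$ is fast.

\begin{lemma}\label{fast}
\begin{enumerate}
\item Let $K_r\to K$, where each $K_r$ is a finite product of fast kernels and of neutral periods, and let the total length of the neutral periods in $K_r$ tend to zero. Then $K$ is fast. In particular, products and limits of fast kernels are fast.
\item The following maps are fast: multiplying the mass of each type $a$ by a number $w(a)>0$ and normalising; moving a fraction $q\in[0,1]$ of the mass of one type to another type of the same family; the map $x\mapsto m(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, replace the fast factors of $K_r$ by programmes. By \eqref{prod} this can be done so that their total duration is at most $1/r$ and the product is within distance $1/r$ of $K_r$.

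For 2, consider a piece of duration $h$ with coefficients $Q/h$ and $\chi/h$. After a time change, this is a diffusion run for one time unit which has the Lipschitz drift of \eqref{gen} and a martingale part with quadratic variation $O(h)$. By the inequalities of Doob and Gronwall, its kernel converges as $h\to0$ to the time-one map of the drift. For $Q=0$ and $\chi=\log w$ this is the multiplication by $w$. For $\chi=0$ it is $x\mapsto xe^Q$, and a matrix $Q$ with the single rate $-\log(1-q)$ moves a fraction $q<1$. The case $q=1$ is a limit of these maps, and $x\mapsto m(x)$ is a product of moves with $q=1$.
\end{proof}

\subsubsection*{Two fixation curves in series}
Let $\lambda\in[0,\infty)^k$, $B\subseteq[k]$ and $0<q<1$. For $m\in\Delta([k])$ let $m^{B,q}$ be the probability vector proportional to $\big((1-q1_B(j))m_j\big)_{j\in[k]}$. Define the kernel
\begin{equation}\label{gate}
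\Gamma_{\lambda,B,q}(x,\cdot):=e^{-\langle\lambda,m\rangle}\,\delta_m+\big(1-e^{-\langle\lambda,m\rangle}\big)\,\delta_{m^{B,q}},\qquad m=m(x).
\end{equation}

\begin{lemma}\label{gatelemma}
The kernel $\Gamma_{\lambda,B,q}$ is fast.
\end{lemma}

\begin{proof}
For small $\delta>0$ let $K_\delta$ be the product of the following steps.
\begin{enumerate}
\item[(i)] Apply $x\mapsto m(x)$. For each $j$, move a fraction $\delta\lambda_j/2$ of $(j,0)$ to $(j,1)$.
\item[(ii)] Run a neutral period of length $\delta$.
\item[(iii)] For each $j\in B$, move a fraction $q$ of $(j,0)$ to $(j,2)$. Multiply the flares by $\delta^{-3}$ and the reserves by $\delta^2$.
\item[(iv)] Run a neutral period of length $\delta^3$.
\item[(v)] Multiply the flares by $\delta^3$ and the reserves by $\delta^{-2}$. Apply $x\mapsto m(x)$.
\end{enumerate}
By Lemma \ref{fast} it suffices to show that $K_\delta\to\Gamma_{\lambda,B,q}$ as $\delta\to0$. Let the initial states $x_\delta$ converge to $x$, and put $m:=m(x)$. Below, $o(1)$ stands for terms that tend to zero in probability.

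Let $y$ be the state after step (ii) and $Y:=\sum_jy(j,1)$ the frequency of flares. Before this step the flares have frequency $\delta\langle\lambda,m(x_\delta)\rangle/2$. By Proposition \ref{switch} we have $y(j,0)=m_j+o(1)$, and the events
$$\mathcal C_0:=\{Y=0\},\qquad \mathcal C_1:=\{\delta^{5/4}\le Y\le\delta^{3/4}\}$$
have limiting probabilities $e^{-\langle\lambda,m\rangle}$ and $1-e^{-\langle\lambda,m\rangle}$.

The state after step (iii) is $u/Z$, where
$$u(j,0)=(1-q1_B(j))\,y(j,0),\qquad u(j,1)=\delta^{-3}y(j,1),\qquad u(j,2)=\delta^2q1_B(j)\,y(j,0),$$
and $Z:=\sum_au(a)$. Write the state after step (iv) as $u'/Z$, with the same $Z$. Proposition \ref{switch}.1 gives
\begin{equation}\label{fluct}
\mathbf E\big[(u'(a)-u(a))^2\,\big|\,y\big]\le\delta^3Z\,u(a),\qquad a\in E_k .
\end{equation}
The final frequency of family $j$ is proportional to
$$w_j:=u'(j,0)+\delta^3u'(j,1)+\delta^{-2}u'(j,2).$$

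On $\mathcal C_0$ there are no flares, and $Z\le1$. By \eqref{fluct}, the conditional mean square of $u'(j,0)-u(j,0)$ is at most $\delta^3$, and that of $\delta^{-2}(u'(j,2)-u(j,2))$ is at most $\delta$. Hence $w_j=y(j,0)+o(1)=m_j+o(1)$.

On $\mathcal C_1$ we have $\delta^{-7/4}\le Z\le2\delta^{-9/4}$, so that $\delta^3Z\le2\delta^{3/4}$. Thus $\delta^3u'(j,1)\le\delta^3Z\to0$, and \eqref{fluct} gives $u'(j,0)=u(j,0)+o(1)$. The reserves enter step (iv) with total frequency at most $\delta^2/Z\le\delta^{15/4}$, which is of smaller order than the length $\delta^3$ of this step. By Proposition \ref{switch}.2 with $\kappa=0$, they die out with probability tending to one. Hence $w_j=(1-q1_B(j))m_j+o(1)$.

In both cases the limit of $\sum_jw_j$ is at least $1-q>0$. After normalising we obtain $m$ on $\mathcal C_0$ and $m^{B,q}$ on $\mathcal C_1$, up to $o(1)$. This is \eqref{gate}.
\end{proof}

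\subsubsection*{Completion of the proof of Theorem \ref{T1}}
Call $f$ \emph{elementary} if
$$f_j(m)=\beta_j-\sum_{l=1}^r\gamma_l\,1_{B_l}(j)\big(1-e^{-\langle\lambda^l,m\rangle}\big)$$
with $\beta_j\in\mathbb R$, $\gamma_l>0$, $B_l\subseteq[k]$ and $\lambda^l\in[0,\infty)^k$. For such an $f$ and a large integer $R$, let a \emph{round} consist of multiplying each family $j$ by $e^{\beta_j/R}$ and then applying $\Gamma_{\lambda^l,B_l,\gamma_l/R}$ for $l=1,\ldots,r$. Uniformly in $m$, a round changes the state $m$ by $O(R^{-1})$, and the mean change is $R^{-1}v_f(m)+O(R^{-2})$. Over $R$ rounds, the martingale formed by the centred changes has a maximum of order $R^{-1/2}$ in $L^2$. Since $v_f$ is Lipschitz, the discrete Gronwall inequality shows that the state after $R$ rounds converges to $\Psi_f(m)$ in probability, uniformly in the initial state $m$. By Lemmas \ref{fast} and \ref{gatelemma}, the map $x\mapsto\Psi_f(m(x))$ is fast.

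Sums and positive multiples of elementary functions are elementary. For every $B$ and $\lambda$, the function $f_j(m)=1_B(j)e^{-\langle\lambda,m\rangle}$ is elementary. Moreover, $v_f$ does not change if the same function of $m$ is added to all $f_j$. Taking $B=\{i\}$ and $B=[k]\setminus\{i\}$, we thus obtain both signs of $1_{\{i\}}(j)e^{-\langle\lambda,m\rangle}$. So the theorem holds whenever all $f_j$ lie in the linear span of the functions $e^{-\langle\lambda,m\rangle}$, $\lambda\in[0,\infty)^k$.

This span is an algebra which contains the constants and separates points. By the Stone--Weierstrass theorem, any Lipschitz $f$ is a uniform limit of functions $f^r$ for which the theorem holds. Then $v_{f^r}\to v_f$ uniformly, and since $v_f$ is Lipschitz, Gronwall's inequality gives $\Psi_{f^r}\to\Psi_f$ uniformly. Lemma \ref{fast}.1 finishes the proof. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}
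We first keep many families alive by means of a programme. Afterwards we let each individual carry its own position in this programme. Fix $n$, $M$ and $0<\varepsilon<1/7$. For $m\in\Delta([k])$ let $W(m)$ be the probability that $n$ independent draws from $m$ are all different.

\subsubsection*{Keeping the families alive}
\begin{lemma}\label{period}
There are $k\in\mathbb N$, a programme on $E_k$ of some duration $P$, a time $h>0$ and a finite union of intervals $\mathcal G\subseteq[h+M,P)$ with the following properties.
\begin{enumerate}
\item After time $h$ no mutation changes the family.
\item The length of $\mathcal G$ is at least $(1-2\varepsilon)P$.
\item $\mathbf E_x[W(m(X_t))]\ge1-4\varepsilon$ for all $t\in\mathcal G$ and all $x\in\Delta(E_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar m:=(1/k,\ldots,1/k)$ and $U_\rho:=\{m:\max_j|m_j-1/k|\le\rho\}$. Choose $k$ with $W(\bar m)>1-\varepsilon$, and then $0<\rho\le1/(4k)$ with $W\ge1-\varepsilon$ on $U_\rho$.

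Take $f_j(m)=-\sigma m_j$. Along solutions of \eqref{repl} we have $\frac d{dt}\log(m_i/m_j)=-\sigma(m_i-m_j)$. The order of the coordinates is preserved, and $r:=\log(\max_jm_j/\min_jm_j)$ satisfies
$$\dot r=-\sigma\max_jm_j\,(1-e^{-r})\le-\frac\sigma k(1-e^{-r}).$$
On $U_{1/(2k)}$ we have $r\le\log3$. So we can fix $\sigma$ so large that $\Psi_f(U_{1/(2k)})\subseteq U_\rho$.

For $\tau>0$ put $J:=\lceil M/(\varepsilon\tau)\rceil$, and fix $\tau$ so small that
$$\binom n2\tau\le\varepsilon,\qquad 2kJ\,e^{-1/(8k^2\tau)}\le\varepsilon .$$
Consider the Markov chain with $m^0=\bar m$ in which $m^{i+1}$ arises from $m^i$ by a neutral period of length $\tau$, followed by $\Psi_f$. During a neutral period each family frequency is a continuous martingale whose quadratic variation grows at rate at most $1/4$. By the exponential martingale inequality, the probability that one of the frequencies changes by $1/(4k)$ or more is at most $2ke^{-1/(8k^2\tau)}$. Unless this happens, a state in $U_\rho$ is carried into $U_{1/(2k)}$ and then back into $U_\rho$. Hence
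\begin{equation}\label{ideal}
\mathbf E[W(m^i)]\ge1-2\varepsilon,\qquad 0\le i<J .
\end{equation}

The programme begins with a piece of duration $h$, without selection, in which every individual mutates at rate $\gamma/h$ to a uniformly chosen plain type. As in the proof of Lemma \ref{fast}, its kernel tends to the constant map $x\mapsto\bar m$ if first $h\to0$ and then $\gamma\to\infty$. It continues with $J$ blocks. Each block is a neutral period of length $\tau$, which we call a \emph{pause}, followed by a programme from Theorem \ref{T1} for the function $f$. By \eqref{prod} and \eqref{ideal}, we can choose these ingredients so that the total time outside the pauses is at most $\varepsilon J\tau$, and so that $\mathbf E_x[W(m(X_t))]\ge1-3\varepsilon$ for all $x$ whenever $t$ is the beginning of a pause.

Consider a time $s\le\tau$ into a pause. The $n$ lowest levels of the look-down graph belong to different families if and only if they did so at the beginning of the pause and there has been no look-down event among them since. So the expectation of $W$ has been multiplied by $e^{-\binom n2s}\ge1-\varepsilon$.

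Let $\mathcal G$ be the set of times $t\ge h+M$ which lie in a pause. Then 1 and 3 hold. The complement of $\mathcal G$ in $[0,P)$ has length at most $\varepsilon J\tau+M\le2\varepsilon J\tau\le2\varepsilon P$, which is 2.
\end{proof}

\subsubsection*{Writing the clock into the type}
From now on the programme of Lemma \ref{period} is fixed, and it is repeated periodically. Denote its coefficients by $Q_\varphi$ and $\chi_\varphi$, where $\varphi$ runs through the circle $\mathbb T:=\mathbb R/P\mathbb Z$. They are right-continuous and have finitely many jumps. After adding constants we have $0\le\chi_\varphi\le\alpha$ for some finite $\alpha$.

For $L\in\mathbb N$, the \emph{$L$-th model} has the type space
$$I_L:=E_k\times\{0,P/L,\ldots,(L-1)P/L\}\subseteq E_k\times\mathbb T .$$
The second coordinate of a type is its \emph{clock}. The fitness of $(a,\varphi)$ is $\chi_\varphi(a)$, and there are three kinds of mutations:
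\begin{enumerate}
\item[(a)] from $(a,\varphi)$ to $(b,\varphi)$ at rate $Q_\varphi(a,b)$, for $b\ne a$;
\item[(b)] from $(a,\varphi)$ to $(a,\varphi+P/L)$ at rate $L/P$;
\item[(c)] from any type to a uniformly chosen type at rate $1/L$.
\end{enumerate}
These coefficients do not depend on time, and all mutation rates are positive.

Construct the ancestral selection graph with the splitting rate $\alpha$. Realise the mutations (a) by Poisson marks on its lines, at a fixed rate which exceeds all total jump rates of the matrices $Q_\varphi$. Each of these marks carries a uniform variable which, together with the current type, determines the new first coordinate. We call the graph, with the marks at the splits and the marks for (a), the \emph{skeleton}. Its law does not depend on $L$, and on a bounded time interval it is a.s.\ finite.

The mutations (b) and (c) are independent Poisson processes on the lines. On a fixed time interval, with probability tending to one as $L\to\infty$, there is no mutation (c). By the law of large numbers for (b), it follows that
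\begin{equation}\label{clock}
\text{along all paths in the skeleton, the clock advances by the elapsed time plus }o(1).
\end{equation}
Here and below, $o(1)$ tends to zero in probability as $L\to\infty$, and in \eqref{clock} it does so uniformly over the paths.

\begin{lemma}\label{sync}
In the equilibrium of the $L$-th model, as $L\to\infty$,
\begin{enumerate}
\item the clocks of two sampled individuals differ by $o(1)$;
\item the clock of one sampled individual converges in law to the uniform distribution on $\mathbb T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s$ is large, then with probability close to one the skeleton of two individuals is reduced to a single line within time $s$. This probability does not depend on $L$. Both ancestral lineages pass through that line, and 1 follows from \eqref{clock}.

Let $\nu_L$ be the law in 2. Fix $s>0$ and follow the skeleton of one individual back for time $s$. The lines present then carry a sample from the equilibrium which is independent of the skeleton on this interval. The clock of the first of these lines has law $\nu_L$, and by 1 the finitely many other clocks differ from it by $o(1)$. By \eqref{clock}, the clock of the sampled individual equals that of the first line plus $s+o(1)$. Its law is also $\nu_L$. Hence every weak limit point of $(\nu_L)$ is invariant under all rotations of $\mathbb T$, and so it is uniform.
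\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T2}}
Sample $n$ individuals at time $0$ from the equilibrium of the $L$-th model, and consider their skeleton on $[-P,0]$. The types of the lines at time $-P$ are independent draws from a state $X$ which has the stationary law and is independent of the skeleton. Let $\Theta\in[0,P)$ be the clock of one additional draw from $X$. By Lemma \ref{sync}, $\Theta$ is asymptotically uniform, and all lines at time $-P$ have the clock $\Theta+o(1)$. By \eqref{clock}, all lines at time $-P+r$ have the clock $\Theta+r+o(1)$, uniformly in $r\in[0,P]$.

On the same skeleton we run a second model, with types in $E_k$. Its initial types are the first coordinates of those of the $L$-th model, and its coefficients at time $-P+r$ are $Q_{\Theta+r}$ and $\chi_{\Theta+r}$. The skeleton has finitely many marks, and $\Theta$ is independent of it. Consider the event that, for some mark at a time $-P+r$, the point $\Theta+r$ lies within distance $\eta$ of a jump of the coefficients. Its probability tends to zero if first $L\to\infty$ and then $\eta\to0$. Therefore, with probability tending to one, the two models use the same coefficients at all marks and no mutation (c) occurs. By induction over the marks, they then have the same types in $E_k$ and the same parents, and hence the same genealogy on $[-P,0]$.

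Given $(X,\Theta)$, the second model is the ancestral selection graph for the periodic programme, with independent initial types. A period begins at time $-\Theta$. Suppose that $\Theta\in\mathcal G$. By the Markov property at time $-\Theta$ and Lemma \ref{period}.3, the $n$ individuals belong to $n$ different families with conditional probability at least $1-4\varepsilon$. In that case their ancestors at time $-\Theta+h\le-M$ are all different, by Lemma \ref{period}.1.

As $\mathcal G$ is a finite union of intervals, Lemmas \ref{period}.2 and \ref{sync}.2 give $\lim_L\mathbf P[\Theta\in\mathcal G]\ge1-2\varepsilon$. Altogether, in the $L$-th model,
$$\liminf_{L\to\infty}\mathbf P\big[T_{ij}\ge M\text{ for all }i<j\big]\ge(1-2\varepsilon)(1-4\varepsilon)>1-7\varepsilon .$$
Since $\varepsilon$ was arbitrary, the theorem follows by taking $L$ large. \qed

\section{Proof of Theorem \ref{T3}}\label{S8}
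As in \cite{DGP12,HP20}, we expand moment equations in powers of $\alpha$. Stationarity will remove all second order terms but one, and this term turns out to be a sum of squares.

\subsubsection*{Moment equations}
Consider functions $u(x;a,b)$ which are polynomials in $x\in\Delta(I)$ and symmetric in $a,b\in I$. Let $\Omega_0$ be the generator \eqref{gen} without selection, acting on $x$, and put
\begin{align*}
\mathcal Au&:=\Omega_0u+\sum_d\big(Q(a,d)u(x;d,b)+Q(b,d)u(x;a,d)\big)+\Big(\partial_a+\partial_b-2\sum_dx_d\partial_d\Big)u,\\
\mathcal Bu&:=\sum_dx_d\big(\chi(d)-\langle\chi,x\rangle\big)\partial_du+\big(\chi(a)+\chi(b)-2\langle\chi,x\rangle\big)u .
\end{align*}
The operator $\mathcal A$ does not raise the degree in $x$, and $\mathcal B$ raises it by at most one.

Start the population in equilibrium, and give each individual at time $0$ one of two colours by a fair coin. Colours are inherited and affect neither fitness nor mutation. Thus $X_t=X_t^1+X_t^2$, where $(X^1,X^2)$ is a diffusion of the form \eqref{gen} on $I\times\{1,2\}$ with $X_0^1=X_0^2=X_0/2$. Put
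\begin{align*}
\Phi_t(u)&:=4\,\mathbf E_\alpha\Big[\sum_{a,b}u(X_t;a,b)X_t^1(a)X_t^2(b)\Big],\\
\mathcal D_\alpha(u)&:=\mathbf E_\alpha\Big[\sum_au(X_0;a,a)X_0(a)\Big]-\Phi_0(u).
\end{align*}
Note that $|\Phi_t(u)|\le\|u\|_\infty$, and that
\begin{equation}\label{vanish}
\mathcal D_\alpha(u)=0\qquad\text{if }u(x;a,b)=v(x;a)+v(x;b).
\end{equation}

\begin{lemma}\label{moments}
We have $\mathbf P_\alpha[T_{12}>t]=\Phi_t(1)$, and
$$\frac d{dt}\Phi_t(u)=\Phi_t\big((\mathcal A+\alpha\mathcal B-1)u\big),\qquad \Phi_0\big((\mathcal A+\alpha\mathcal B)u\big)=-\mathcal D_\alpha(u).$$
\end{lemma}

\begin{proof}
Two individuals sampled at time $t$ have different colours with probability $2\mathbf E_\alpha[X^1_t(I)X^2_t(I)]$. By the ancestral selection graph, this probability is also $\frac12\mathbf P_\alpha[T_{12}>t]$, which gives the first claim. The second is It\^o's formula, with the covariations
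$$d\langle X(d),X^i(a)\rangle=X^i(a)\big(\delta_{ad}-X(d)\big)\,dt,\qquad d\langle X^1(a),X^2(b)\rangle=-X^1(a)X^2(b)\,dt .$$
In the same way, the generator with fitness $\alpha\chi$ maps $\sum_{a,b}u(x;a,b)x_ax_b$ to
$$\sum_{a,b}\big((\mathcal A+\alpha\mathcal B-1)u\big)(x;a,b)\,x_ax_b+\sum_au(x;a,a)\,x_a .$$
The mean of this function in equilibrium is zero, which is the third claim.
\end{proof}

Define $u^1_t$ and $u^2_t$ by the finite-dimensional linear equations
$$\dot u^1_t=\mathcal Au^1_t+\mathcal B1,\qquad \dot u^2_t=\mathcal Au^2_t+\mathcal Bu^1_t,\qquad u^1_0=u^2_0=0 .$$

\begin{lemma}\label{squares}
The function $u^1_t$ has the form \eqref{vanish}. So has $u^2_t-C_t$, where $C_t=C_t(a,b)$ is the matrix
$$C_t:=g_t\otimes g_t+\frac45\int_0^t(1-e^{-5r})\,(e^{rQ}g_{t-r})\otimes(e^{rQ}g_{t-r})\,dr .$$
\end{lemma}

\begin{proof}
The function $g=g_t$ solves $\dot g=Qg-2g+\chi$ with $g_0=0$. Substituting shows that
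$$u^1_t=g_t(a)+g_t(b)-2\langle g_t,x\rangle .$$
Let $\mathcal N$ be the space of functions $v(a)+v(b)+\langle w,x\rangle$ with $v,w:I\to\mathbb R$. It is invariant under $\mathcal A$. For symmetric matrices $C,D,F$ put $\mathcal QC:=QC+CQ^\top$ and
$$[C,D,F]:=C(a,b)+(Dx)(a)+(Dx)(b)+\langle Fx,x\rangle .$$
With $S:=\chi\otimes g+g\otimes\chi$, the definitions of $\mathcal A$ and $\mathcal B$ give, modulo $\mathcal N$,
$$\mathcal A[C,D,F]\equiv[\mathcal QC+2D,\ \mathcal QD-2D+2F,\ \mathcal QF-5F],\qquad \mathcal Bu^1\equiv[S,-2S,3S].$$
Write $\partial:=\frac d{dt}-\mathcal Q$. It follows that $u^2_t-[C_t,D_t,F_t]\in\mathcal N$ provided that $C,D,F$ vanish at time $0$ and solve
\begin{equation}\label{CDF}
(\partial+5)F=3S,\qquad(\partial+2)D=2F-2S,\qquad\partial C=2D+S .
\end{equation}
The matrix $G:=g\otimes g$ satisfies $(\partial+4)G=S$. Put $H_t:=\int_0^te^{-5r}e^{r\mathcal Q}G_{t-r}\,dr$. Then $(\partial+5)H=G$, and so $(\partial+5)(G-H)=S$. Hence \eqref{CDF} is solved by
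$$F=3(G-H),\qquad D=-2(G-H),\qquad C_t=G_t+4\int_0^te^{r\mathcal Q}H_{t-r}\,dr .$$
Indeed, $(\partial+2)D=-2S+6(G-H)$ and $\partial C=S-4(G-H)$. By Fubini's theorem and the identity $e^{r\mathcal Q}(g\otimes g)=(e^{rQ}g)\otimes(e^{rQ}g)$, this $C_t$ is the matrix in the statement. Finally, $[0,D,F]$ and all elements of $\mathcal N$ have the form \eqref{vanish}.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T3}}
The function $u_t:=1+\alpha u^1_t+\alpha^2u^2_t$ satisfies
$$\dot u_t=(\mathcal A+\alpha\mathcal B)u_t-\alpha^3\mathcal Bu^2_t,$$
and $\mathcal Bu^2_t$ is bounded on bounded time intervals. By Lemma \ref{moments}, the derivative of $s\mapsto e^s\Phi_s(u_{t-s})$ on $[0,t]$ is $O(\alpha^3)$. Thus
$$e^t\,\mathbf P_\alpha[T_{12}>t]=\Phi_0(u_t)+O(\alpha^3).$$
We have $\Phi_0(u_0)=1$, and Lemmas \ref{moments} and \ref{squares} together with \eqref{vanish} yield
$$\frac d{ds}\Phi_0(u_s)=-\mathcal D_\alpha(u_s)+O(\alpha^3)=-\alpha^2\mathcal D_\alpha(C_s)+O(\alpha^3).$$
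As $\alpha\to0$, every weak limit point of the stationary laws is stationary for $\Omega_0$, and there is only one such law. Hence $\mathcal D_\alpha(C_s)\to\mathcal D_0(C_s)$, boundedly on $[0,t]$. Since $\mathcal D_0(g\otimes g)=V(g)$, we have $\mathcal D_0(C_s)=c(s)$. This proves 1.

As $Q$ is irreducible, every pair of types has positive probability in an equilibrium sample of size two. So $V(g)>0$ for non-constant $g$. Because $g_s/s\to\chi$ as $s\to0$, the non-negative function $c$ is strictly positive for small $s>0$. Therefore $\int_0^tc(s)\,ds>0$, and 2 follows from 1. \qed

\end{document}
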